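\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FIXP}{\mathsf{FIXP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\smin}{s_{\min}}
\newcommand{\T}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\title{The Smoothed Complexity of Exact Nash Equilibria\\ in Two-Strategy Anonymous Games}
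\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact Nash equilibria of two-strategy anonymous games are $\PPAD$-hard to compute. We prove that a little noise removes this hardness. If the payoffs of an arbitrary $n$-player game receive independent noise of magnitude $\sigma$, then with probability $1-\delta$ an exact equilibrium can be found in time $\exp(\log^{O(1)}(n/\sigma\delta))$. Bimatrix games, in contrast, remain $\PPAD$-hard under constant noise. The algorithm rests on a quantitative genericity theorem: although there are exponentially many supports, some equilibrium of the perturbed game has a quasipolynomial condition number. The proof combines essential components of approximate equilibria with a projection estimate in the style of geometric measure theory.
\end{abstract}

\tableofcontents

\section{Introduction}

A firm deciding whether to enter a market, or a commuter deciding whether to drive, cares mainly about how many others do the same. \emph{Anonymous games} describe such situations. Every player has her own preferences, but she sees her opponents only through the number who choose each strategy. With two strategies, an $n$-player game is given by $2n^2$ numbers.

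This structure makes approximate equilibria accessible. Daskalakis and Papadimitriou~\cite{DP15a} gave polynomial-time approximation schemes, and with two strategies an $\eps$-equilibrium can be found in time $\poly(n)(1/\eps)^{O(\log(1/\eps))}$~\cite{DKS16}. Exact equilibria are harder. Chen, Durfee, and Orfanou~\cite{CDO15} proved $\PPAD$-hardness with seven strategies, and Liu~\cite{Liu26} recently proved it with two. These reductions need payoffs that are specified to exponential precision. Is the hardness a robust feature of anonymous games, or is it confined to finely tuned instances?

Smoothed analysis~\cite{ST04} makes the question precise: an adversary chooses the game, and the payoffs are then perturbed at random. For bimatrix games, hardness survives noise of inverse-polynomial magnitude~\cite{CDT09} and even of constant magnitude~\cite{BBHR20}. For anonymous games, the approximation schemes do not settle the matter. They take exponential time at exponential precision, and an approximate equilibrium can be far from every exact one.

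We show that the hardness of two-strategy anonymous games does not survive noise. After perturbation, an exact equilibrium can be found in quasipolynomial time.

\subsection{Our Results}

A \emph{$\sigma$-perturbation} of a game with payoffs in $[0,1]$ adds independent noise to every payoff entry. The noise is either uniform on $[-\sigma,\sigma]$ or Gaussian with standard deviation $\sigma$. Algorithms read the perturbed payoffs bit by bit.

Equilibria may be irrational~\cite{GT17}, so we specify the output. To \emph{find an exact equilibrium} is to give a rational profile from which Newton's method, applied to the indifference equations, converges quadratically to an equilibrium with the same support. From our output, $b$ bits of that equilibrium can be computed in time $\poly(n,b,\log(1/\sigma\delta))$.

\begin{theorem}[Smoothed Quasipolynomial Time]\label{thm:main}
There is a deterministic algorithm with the following guarantee. Given $\sigma,\delta\in(0,1/2]$ and a $\sigma$-perturbation of an arbitrary $n$-player two-strategy anonymous game, it runs in time $\exp(\log^{O(1)}(n/\sigma\delta))$. With probability at least $1-\delta$ over the noise, it finds an exact Nash equilibrium of the perturbed game. Otherwise it reports failure.
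\end{theorem}

To our knowledge, no subexponential bound was known even for constant $\sigma$. The main work is a structural result.

\begin{theorem}[A Well-Conditioned Equilibrium]\label{thm:regular}
In the same setting, there is $\rho=\exp(-\log^{O(1)}(n/\sigma\delta))$ such that, with probability at least $1-\delta$, the perturbed game has an equilibrium with three properties. Every strategy in use has probability at least $\rho$. Every unused strategy is worse by at least $\rho$. The Jacobian of the indifference equations has least singular value at least $\rho$.
\end{theorem}

Together with the worst-case hardness, this locates the amount of noise that makes the problem easier.

\begin{corollary}[The Noise Threshold]\label{cor:threshold}
Consider finding an exact equilibrium with probability $1-1/n$ under uniform noise. If $\sigma\ge2^{-n^{o(1)}}$, this takes time $2^{n^{o(1)}}$. If $\sigma\le2^{-n^c}$ for a fixed $c>0$, it is $\PPAD$-hard under randomized reductions.
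\end{corollary}

Our results cover two strategies only, and we have not tried to optimize the exponent of the logarithm. Table~\ref{tab:results} compares them with earlier work.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Games & Solution & Noise & Complexity\\
\midrule
Bimatrix & Exact & Constant & $\PPAD$-hard~\cite{BBHR20}\\
Two-strategy anonymous & Error $n^{-O(1)}$ & None & Quasipolynomial~\cite{DP15a}\\
Two-strategy anonymous & Exact & None & $\PPAD$-hard~\cite{Liu26}\\
Two-strategy anonymous & Exact & $2^{-\log^{O(1)}n}$ & Quasipolynomial (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Worst-Case and Smoothed Complexity of Equilibria.}\label{tab:results}
\end{table}

\paragraph{Proof Techniques.}
The usual way to bound a condition number under noise is to show that each candidate solution is unlikely to be degenerate. Here there are exponentially many supports, so a union bound gives only exponential estimates. We instead show that \emph{one} equilibrium is well conditioned.

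Some connected component of approximate equilibria contains an exact equilibrium of every slightly shifted game. If the distribution of counts barely changes on this component, few supports occur there and a union bound suffices. Otherwise the game has many approximate equilibria that look different to the players. Around each of them we modify a few payoff tables so that a well-conditioned exact equilibrium appears. A projection estimate shows that the modified games are too evenly spread to avoid the set of games we started from, unless that set is small. Finally, dynamic programming finds a point near a well-conditioned equilibrium.

\subsection{Related Work}

\paragraph{Anonymous Games.}
The approximation schemes search over covers of count distributions~\cite{DP15a,DP15b,DKS16,CDS17}. Our algorithm extends the dynamic program of~\cite{DP15a} by also tracking a compressed Jacobian. Liu~\cite{Liu26} proves $\PPAD$-completeness of $2^{-n^c}$-approximation with two strategies and $\FIXP$-completeness of exact computation with three. Cheng~\cite{Che26} shows that a fully polynomial-time approximation scheme (FPTAS) for every fixed number of strategies would put $\PPAD$ in subexponential time. All of these are worst-case results.

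\paragraph{Random and Perturbed Games.}
Equilibria of random bimatrix games can be found efficiently with high probability~\cite{BVV07}. Smoothed quasipolynomial bounds are known for pure equilibria of network coordination games~\cite{BKM20}, where a potential function is available. Attias et al.~\cite{ADDYZ25} analyze homotopy methods for perturbed fixed-point problems and normal-form games. The normal form of an anonymous game has exponential size.

\paragraph{Genericity and Projections.}
Harsanyi~\cite{Har73} proved that all equilibria of almost all games are regular. Theorem~\ref{thm:regular} is a quantitative counterpart for a single equilibrium. Essential components are due to Kinoshita~\cite{Kin52}, and Lemma~\ref{lem:sard} is an elementary Sard estimate in the spirit of Yomdin~\cite{Yom83}. Our projection lemma adapts Kaufman's second-moment proof~\cite{Kau68} of Marstrand's theorem~\cite{Mar54}. It separates coarse and fine scales as in Bourgain~\cite{Bou86}, and it selects a scale by entropy, an idea related to~\cite{HS12}.

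\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:local} and~\ref{sec:long} treat the two kinds of components. Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:proofs} assembles the results. Two estimates on polynomials are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $n\ge2$. Player $i$ receives $U_i(a,h)$ when she plays $a\in\{0,1\}$ and $h$ opponents play $1$. Equilibria depend only on the \emph{gain vectors} $f_i\in\R^n$, where $f_i(h)=U_i(1,h)-U_i(0,h)$ for $0\le h<n$. We put $f_i(h)=0$ for $h\ge n$ and call $f=(f_1,\ldots,f_n)$ the game. For $c\in\R^n$, the game $f+c$ adds $c_i$ to all $n$ entries of $f_i$.

A profile $x\in[0,1]^n$ lists the probabilities of strategy $1$. We identify a polynomial in $z$ with its coefficient vector, and a count distribution with its generating polynomial. Put $\Delta=z-1$ and $\ell_p=1+p\Delta$, and define
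\[
 P(x)=\prod_j\ell_{x_j},\qquad
 \phi_i(x)=\prod_{j\ne i}\ell_{x_j},\qquad
 F_i(x)=\ip{f_i}{\phi_i(x)}.
\]
We call $P(x)$ the \emph{aggregate} and $\phi_i(x)$ the \emph{view} of player $i$. Her expected gain is $F_i(x)$. A product of factors $\ell_p$ with $p\in[0,1]$ is a \emph{Poisson binomial distribution} (PBD). Norms are Euclidean unless indicated.

\begin{definition}[Approximate and Regular Equilibria]
A profile $x$ is an \emph{$\eps$-equilibrium} if $x_i>0$ implies $F_i(x)\ge-\eps$, and $x_i<1$ implies $F_i(x)\le\eps$. An \emph{equilibrium} is a $0$-equilibrium. Player $i$ is a \emph{mixer} if $0<x_i<1$, and is \emph{pure} otherwise. The \emph{Jacobian} $J(x)$ is the matrix $(\partial_jF_i(x))$ indexed by the mixers.

The profile has \emph{margin} $b$ if every mixer has $x_i\in[b,1-b]$ and every pure player has $(2x_i-1)F_i(x)\ge b$. It is \emph{$\rho$-regular} if it has margin $\rho$ and the least singular value satisfies $\smin(J(x))\ge\rho$. The last condition is vacuous if nobody mixes.
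\end{definition}

Passing from $f$ to $f+c$ adds $c_i$ to $F_i$ and does not change $J$.

\subsection{Noise and Scales}

Until Section~\ref{sec:proofs} the noise is uniform. After conditioning on the payoffs of strategy $0$, the game $f$ is uniform in a cube $\Omega\subseteq[-3,3]^{n^2}$ of side $2\sigma$. We normalize Lebesgue measure so that $\Omega$ has measure one. A translation that moves each entry by at most $a$ changes the law of $f$ by at most $n^2a/\sigma$ in total variation.

The proof uses a fixed number of well-separated scales. Put
\[
 K_0=C_0+\lceil\log_2(n/\sigma\delta)\rceil,\qquad
 K_{l+1}=K_l^{C},\qquad \eps_l=2^{-K_l},\qquad \gamma=\eps_{10}.
\]
The symbol $Q_l$ stands for a factor of size $2^{K_l^{O(1)}}$. It may change between occurrences, but its implicit constant does not depend on $C$ or $C_0$. We take the integer $C$ sufficiently large, and then $C_0$ so large that $K_{14}\le2^{K_0}$. We use two consequences throughout.
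\begin{itemize}[nosep]
\item Every fixed polynomial in $n$, $1/\sigma$, $1/\delta$, and $K_{14}$ is at most $Q_0$.
\item $K_l^{O(1)}$ is much smaller than $K_{l+1}$. Hence $Q_l\eps_{l+1}^{a}\le\eps_l$ for every fixed $a>0$ that we use.
\end{itemize}
All games below have bounded entries. Thus $P$, $\phi_i$, $F_i$, and their first two derivatives are bounded by $Q_0$ on $[0,1]^n$.

\begin{lemma}[Newton's Method]\label{lem:newton}
Let $0<b\le\rho\le1$. Suppose $x$ is an $\eps_1\rho b$-equilibrium with margin $b$ and $\smin(J(x))\ge\rho$. Then Newton's method for the equations $F_i=0$ of the mixers converges quadratically from $x$ to a $(b/2)$-regular equilibrium.
\end{lemma}
\begin{proof}
The first step has length at most $Q_0\eps_1b$. The product of this length, $\|J(x)^{-1}\|$, and the Lipschitz constant of $J$ is at most $Q_0\eps_1<1/4$. By the Newton--Kantorovich theorem~\cite{Ort68}, the iteration converges quadratically within twice that length. The margin and $\smin$ change by at most $Q_0\eps_1b\le b/2$.
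\end{proof}

\subsection{Count Distributions}

We use the following consequence of the sparse cover theorem.

\begin{theorem}[Few Distinct Aggregates, \cite{DP15b}]\label{thm:cover}
A family of PBDs of degree at most $n$ with pairwise $\ell_1$ distances at least $\eps\in(0,1/2)$ has at most $2^{O(\log^3(n/\eps))}$ members.
\end{theorem}

A dot denotes the derivative at $x$ in a direction $v$. For every player $i$,
\begin{equation}\label{eq:Pdot}
 \dot P=\sum_jv_j\Delta\phi_j=\ell_{x_i}\dot\phi_i+v_i\Delta\phi_i .
\end{equation}

\begin{lemma}[Approximate Rank]\label{lem:rank}
Let $\eps\le\eps_1$, and let $T$ be a set of players with $x_j\in[\eps,1-\eps]$. The map $v\mapsto\dot P$ on $\R^T$ has $O(\log^3(1/\eps))$ singular values larger than $\eps$.
\end{lemma}
\begin{proof}
Suppose there are $d$ of them. The unit ball in the span of their right singular vectors contains $2^d$ points $v$ at pairwise distance at least $1/2$. The PBDs $P(x+\eps^2v)$ have pairwise distances at least $\eps^3/2-Q_0\eps^4\ge\eps^4$. Apply Theorem~\ref{thm:cover}.
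\end{proof}

A player's view can be recovered from the aggregate and her own probability.

\begin{lemma}[Removing One Player]\label{lem:division}
For $p\in[0,1]$ there is a linear map $D_p$, from polynomials of degree at most $n$ to polynomials of degree less than $n$, such that
\[
 D_p(\ell_p\psi)=\psi,\qquad (D_pP)(1)=P(1),\qquad (D_pP)'(1)=P'(1)-pP(1).
\]
It is computable in polynomial time for rational $p$. Its norm and its first two derivatives in $p$ are at most $Q_0$.
\end{lemma}
\begin{proof}
Let $M_p$ be multiplication by $\ell_p$. Solve for the coefficients of $\psi$ from the bottom if $p\le1/2$, and from the top otherwise. This gives $\|\psi\|_\infty\le2\|M_p\psi\|_1$. Hence $(M_p^\T M_p)^{-1}M_p^\T$ is a left inverse with the stated bounds. Add to its output the unique polynomial of degree at most one that enforces the last two identities. This correction vanishes on the range of $M_p$.
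\end{proof}

Define $G_i(P,p)=\ip{f_i}{D_pP}$ and $d_i(x)=\partial_pG_i(P(x),x_i)$. Then $F_i(x)=G_i(P(x),x_i)$. The chain rule and the identity $\partial_iF_i=0$ give
\begin{equation}\label{eq:chain}
 \dot F_i=\ip{f_i}{\dot\phi_i}=d_iv_i+G_i(\dot P,x_i),\qquad
 d_i=-G_i(\Delta\phi_i,x_i).
\end{equation}
Thus the Jacobian is a diagonal matrix plus a matrix that factors through $\dot P$.

\section{Overview of the Proof}\label{sec:overview}

We prove Theorem~\ref{thm:regular} in the following form.

\begin{theorem}[Quantitative Regularity]\label{thm:core}
With probability at least $1-\delta/2$, a uniformly random game in $\Omega$ has an $\eps_{12}$-regular equilibrium.
\end{theorem}

\paragraph{Why the Aggregate Is Not Enough.}
There are only quasipolynomially many aggregates at the precision we use. However, the aggregate does not determine the profile. The equation $G_i(P,p)=0$ may have several roots, and both pure strategies may be consistent with $P$ as well. Exponentially many choices of these responses can produce nearly the same aggregate. We cannot rule out that some of them are extremely degenerate. We therefore concentrate on one component.

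\begin{lemma}[An Essential Component]\label{lem:essential}
For every game $f$, some connected component of its set of $\gamma$-equilibria contains an equilibrium of $f+c$ for every $c\in[-\gamma,\gamma]^n$.
\end{lemma}
\begin{proof}
The set is compact and semialgebraic, so it has finitely many components. Suppose each component $\CC$ fails for some $c_\CC$. Choose a continuous map $c:[0,1]^n\to[-\gamma,\gamma]^n$ equal to $c_\CC$ on each $\CC$. By Brouwer's theorem, some $x$ equals the projection of $x+F(x)+c(x)$ onto the cube. This $x$ is an equilibrium of $f+c(x)$ and a $\gamma$-equilibrium of $f$, a contradiction.
\end{proof}

Call a component $\CC$ \emph{short} if $P(\CC)$ has diameter at most $\eps_4$, and \emph{long} otherwise.

\paragraph{Short Components.}
On a short component, connectedness prevents most players from moving between different responses. Only quasipolynomially many supports remain. A tiny random shift $c$ makes all equilibria in the component regular, and the law of $f+c$ is almost that of $f$.

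\paragraph{Long Components.}
Let $A$ be the set of games with a long component and no $\gamma$-regular equilibrium. Given $f\in A$ and an approximate equilibrium $x$, we add small vectors orthogonal to $\phi_i(x)$ to a few gain vectors $f_i$. This keeps the gains at $x$ and makes the Jacobian invertible. After a further small shift, the new game is outside $A$.

For a single $x$ this proves nothing, since the modification depends on $f$ and might always avoid $A$. A long component offers many choices of $x$ with different views. Averaging over them smooths the law of the modified game, which then returns to $A$ with probability comparable to the measure of $A$. So $A$ is small.

\paragraph{Players Whose View Does Not Move.}
Player $i$ does not see her own probability, so her view can stay constant along a long component. The averaging does not work for her, and we must leave her payoffs unchanged. We show that such players are few and that the Jacobian can be made invertible without them.

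\section{Local Structure of Perturbed Games}\label{sec:local}

\subsection{Generic Games}

\begin{definition}[Generic Games]
A game $f$ is \emph{generic} if the following hold for every profile $x$, with $P=P(x)$.
\begin{enumerate}[label=(G\arabic*),nosep]
\item For each $p\in[0,1]$, at most $K_2$ players have $|G_i(P,p)|\le\eps_1$.
\item At most $K_2$ players have some $p\in[0,1]$ with $|G_i(P,p)|\le\eps_1$ and $|\partial_pG_i(P,p)|\le\eps_1$.
\item If $\sum_j(1-x_j)\ge K_3$ and $u$ is a unit vector with at most $2K_2$ nonzero entries, then $|\sum_iu_i\ip{f_i}{z^h\phi_i(x)}|>\eps_4$ for some integer $0\le h\le K_3$. The same holds in the game with the two strategies exchanged.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generic}
The game $f$ is generic with probability at least $1-\delta/100$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:cover}, the pairs $(P,p)$ have an $\eps_1$-net of size $Q_1$. It suffices to prove (G1) and (G2) on this net with the threshold raised to $Q_0\eps_1$.

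Fix a net point and a player. Adding a constant $c_i$ to $f_i$ adds $c_i$ to $G_i(P,\cdot)$. Split $[0,1]$ into intervals of length about $\sqrt{\eps_1}$. On an interval containing a point with $|\partial_pG_i|\le Q_0\eps_1$, the function $G_i$ varies by at most $Q_0\eps_1$. So the constants $c_i$ for which the player is counted in (G1) or (G2) form a set of length at most $Q_0\sqrt{\eps_1}$.

Take $c_i$ uniform in $[-\eps_1^{1/4},\eps_1^{1/4}]$, which changes the law of $f_i$ by at most $Q_0\eps_1^{1/4}$. It follows that the player is counted with probability at most $Q_0\eps_1^{1/4}\le1/(2n)$. Players are independent, so more than $K_2$ are counted with probability at most $2^{-K_2}$. A union bound over the net gives (G1) and (G2), except with probability $Q_1\eps_2$. Appendix~\ref{app:G3} shows that (G3) fails with probability at most $\eps_2$.
\end{proof}

A player is \emph{exceptional} at $P$ if she is counted in (G2), or in (G1) for $p=0$ or $p=1$. A generic game has at most $3K_2$ exceptional players at each aggregate. At an $\eps_2$-equilibrium, every other mixer satisfies
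\begin{equation}\label{eq:ordinary}
 |d_i|>\eps_1,\qquad \eps_1^2\le x_i\le1-\eps_1^2 .
\end{equation}

\subsection{Repairing the Jacobian}

\begin{lemma}[Structure of the Jacobian]\label{lem:jacobian}
Let $x$ be an $\eps_2$-equilibrium of a generic game.
\begin{enumerate}[label=(\roman*),nosep]
\item Every interval of length $\eps_1^2$ contains the probabilities of at most $K_2$ mixers.
\item At most $4K_2$ singular values of $J(x)$ are smaller than $\eps_2$.
\item Suppose $x$ is an $\eps_5$-equilibrium with at least $K_4$ mixers. Every unit vector $u$ with $\|u^\T J(x)\|\le\eps_5$ has more than $2K_2$ entries of absolute value at least $\eps_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is (G1) applied to a point of the interval.

If (ii) fails, then $\|Jv\|\le\eps_2\|v\|$ on a space of dimension greater than $K_2$ whose vectors vanish on the exceptional players. On this space, \eqref{eq:chain} and \eqref{eq:ordinary} give $\eps_1\|v\|\le\eps_2\|v\|+Q_0\|\dot P\|$. Hence $\|\dot P\|>\eps_1^2\|v\|$ for $v\ne0$, which contradicts Lemma~\ref{lem:rank}.

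Suppose (iii) fails. Delete the small entries of $u$ and normalize it. Then $\sum_iu_iF_i$ and its partial derivatives in all mixers are at most $Q_0\eps_5$ in absolute value at $x$. By (i), there is a set $R$ of $K_3$ mixers outside the support of $u$ whose probabilities are pairwise $\eps_1^2$ apart. Let $x^\circ$ be $x$ with these probabilities set to zero, and put
\[
 \lambda(q)=\sum_iu_i\ip{f_i}{q\,\phi_i(x^\circ)},\qquad q_0=\prod_{j\in R}\ell_{x_j}.
\]
The numbers $\lambda(q_0)$ and $\lambda(\Delta q_0/\ell_{x_j})$ are the value and the derivatives just bounded. For $0\le h\le K_3$, partial fractions in the variable $1/\Delta$ give
\[
 z^h=q_0+\sum_{j\in R}
 \frac{(1-x_j)^h(-x_j)^{K_3-h}}{\prod_{k\in R\setminus\{j\}}(x_k-x_j)}\cdot\frac{\Delta q_0}{\ell_{x_j}}.
\]
So $|\lambda(z^h)|\le Q_3\eps_5<\eps_4$ for all these $h$. This contradicts (G3) at $x^\circ$.
\end{proof}

The next lemma makes the Jacobian invertible while avoiding a given set of players.

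\begin{lemma}[Repair by Few Players]\label{lem:repair}
Let $x$ be an $\eps_6$-equilibrium of a generic game with at least $K_4$ mixers. Let $S$ be a set of at most $K_2$ mixers, of whom at most one has $|d_i|<\eps_6/2$. There are a set $I$ of at most $5K_2$ mixers outside $S$ and vectors $g_i$ of norm at most one such that adding $g_i$ to $f_i$ for $i\in I$ makes $\smin(J(x))\ge1/Q_6$.
\end{lemma}
\begin{proof}
Put $\theta=\eps_6/2$.

\step{Making the Kernel Visible.}
By \eqref{eq:chain} and Lemma~\ref{lem:division}, adding the vector $(0,1,\ldots,n-1)$ to $f_i$ lowers $d_i$ by one. Add $2\theta$ times this vector for every mixer $i\notin S$ with $|d_i|<\theta$. By (G2), there are at most $K_2$ of them. The new Jacobian $J'$ is within $Q_0\theta$ of $J$, and all mixers but at most one now have $|d_i|\ge\theta$.

We claim that if $v$ is a unit vector with $\|J'v\|\le\theta^2$, then $\|\dot\phi_j\|\ge\theta^2$ for all but at most $K_2$ mixers $j$. By \eqref{eq:chain}, $|v_i|\le\theta+Q_0\|\dot P\|/\theta$ for all mixers but one. The identity $\sum_iv_i=\dot P'(1)$ controls the remaining entry. Therefore $\|\dot P\|\ge\theta/Q_0$.

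Suppose $\|\dot\phi_j\|<\theta^2$. Division by $\Delta$ increases norms by at most $Q_0$, so \eqref{eq:Pdot} gives $\|\dot P/\Delta-v_j\phi_j\|\le Q_0\theta^2$. In particular, $|v_j|\ge\theta/Q_0$. Hence $\phi_j$ is within $Q_0\theta$ of $\dot P/\Delta$ normalized to total mass one. This confines $x_j=P'(1)-\phi_j'(1)$ to an interval of length $Q_0\theta$ that does not depend on $j$. Lemma~\ref{lem:jacobian}(i) proves the claim.

\step{Choosing the Players.}
Put $\kappa=\theta^{12K_2}$. By Lemma~\ref{lem:jacobian}(ii), $J'$ has at most $4K_2$ singular values below $\theta^2$. So for some $\tau=\theta^2\kappa^{3l}$ with $0\le l\le4K_2$, none lies in $[\tau\kappa^3,\tau)$. Let $d\le4K_2$ of them lie below this gap, and let the columns of $U$ and $V$ be their left and right singular vectors. If $d=0$, we are done.

We choose $d$ players in turn, each with a linear form $w_j$. Take a unit vector $u$ in the span of $U$ that vanishes on the players already chosen. Take a unit vector $v$ in the span of $V$ annihilated by their forms. Since $\|u^\T J\|\le\eps_5$, Lemma~\ref{lem:jacobian}(iii) and the claim give a mixer $j\notin S$ with $|u_j|\ge\eps_5$ and $\|\dot\phi_j\|\ge\theta^2$. Put $\hat g_j=\dot\phi_j/\|\dot\phi_j\|$. Let $w_j$ be the change in row $j$ of the Jacobian caused by adding $\hat g_j$ to $f_j$. Then $w_j(v)\ge\theta^2$.

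Let $E$ have the rows $w_j$ at the chosen players and zeros elsewhere. The matrix $U^\T EV$ is a product of two $d\times d$ matrices. By Gram--Schmidt, their determinants have absolute values at least $\eps_5^d$ and $\theta^{2d}$. Since $\|E\|\le Q_0$, we get $\smin(U^\T EV)\ge\kappa$.

\step{Closing the Gap.}
Let $J_0$ be $J'$ with its $d$ small singular values set to zero, and put $a=\tau\kappa\theta$. In the singular bases, the Schur complement of the large block of $J_0+aE$ is $aU^\T EV$, up to an error $Q_0a^2/\tau=Q_0\theta a\kappa$. Hence $\smin(J_0+aE)\ge a\kappa/4$. As $\|J'-J_0\|\le\tau\kappa^3\le a\kappa/8$, we obtain $\smin(J'+aE)\ge1/Q_6$. So it suffices to add $a\hat g_j$ to each chosen player.
\end{proof}

\subsection{Small Sets of Profiles}

A \emph{cell} is a set of profiles with the same mixers and the same number of players at probability one, on which the vector of mixed probabilities has diameter at most $\eps_3$. The identities of the players at probability one may vary.

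\begin{lemma}[Regularity after a Random Shift]\label{lem:sard}
Let $f$ be generic, and let $X$ be a set of its $\eps_3$-equilibria that is a union of $N$ cells. Let $c$ have independent centered Gaussian entries of standard deviation $s\le1$, and let $\rho\le\eps_3$. Except with probability $N(Q_0/s)^{4K_2+1}\rho$, every $\rho^3$-equilibrium of $f+c$ in $X$ is $\rho^3$-regular.
\end{lemma}
\begin{proof}
Enlarge $X$ by all profiles obtained by rounding one mixed probability that is within $\rho^3$ of $0$ or $1$. The enlarged set consists of $\eps_2$-equilibria and is a union of $(2n+1)N$ cells. Call a $\rho^2$-equilibrium of $f+c$ in it a \emph{solution}. We show that every solution has $\smin(J)\ge\rho$ and $|F_i+c_i|\ge\rho$ for all pure $i$. This suffices, because a $\rho^3$-equilibrium with a mixer within $\rho^3$ of the boundary would round to a solution violating the second condition.

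Fix a cell with mixer set $T$ and let $J_0$ be the Jacobian at one of its points. By Lemma~\ref{lem:jacobian}(ii), $J_0$ has $m\le4K_2$ singular values below $\eps_2$. Let $V$ hold their right singular vectors, and let $\Pi$ project onto the left singular vectors of the other singular values. Condition on $\Pi c_T$.

Every solution in the cell satisfies $\|\Pi(F_T(x)+c_T)\|\le Q_0\rho^2$. The Jacobian varies by at most $Q_0\eps_3$ on the convex hull of the vectors $x_T$. So two points with this property satisfy
\[
 \|x_T-x'_T\|\le2\|V^\T(x_T-x'_T)\|+Q_2\rho^2 .
\]
These points can therefore be split into $(Q_0/\rho)^m$ parts on which $x_T$ has diameter at most $\rho$. The partition depends only on $\Pi c_T$.

Suppose a part contains a point $x'$ with $\|u^\T J(x')\|<\rho$ for a unit vector $u$. Then $\|u^\T J_0\|\le Q_0\eps_3$, so $\|\Pi u\|\le1/2$. A solution in this part forces
\[
 \|F_T(x')+c_T\|\le Q_0\rho,\qquad |u^\T(F_T(x')+c_T)|\le Q_0\rho^2 .
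\]
The remaining $m$ coordinates of $c_T$ meet these conditions with probability at most $(Q_0\rho/s)^mQ_0\rho$.

Now fix a pure player $i$ and her strategy. On the cell, $F_i$ is then a function of $x_T$. A solution in a given part with $|F_i+c_i|<\rho$ confines $m+1$ independent coordinates of $c$ to intervals of length $Q_0\rho$. This has probability at most $(Q_0\rho/s)^{m+1}$. Sum over players, strategies, parts, and cells.
\end{proof}

\begin{corollary}[Few Mixers]\label{cor:few}
With probability at least $1-\delta/10$, the game has the following property. If it has an $\eps_6$-equilibrium with fewer than $K_4$ mixers, then it has a $\gamma$-regular equilibrium.
\end{corollary}
\begin{proof}
For generic $f$, the $\eps_3$-equilibria with fewer than $K_4$ mixers form a union $X$ of $Q_4$ cells. Apply Lemma~\ref{lem:sard} with $s=\eps_4$ and $\rho=\eps_5$. Except with probability $\delta/100$, its conclusion holds and $\|c\|_\infty\le\eps_3/2$. Then every $\eps_6$-equilibrium of $f+c$ with fewer than $K_4$ mixers lies in $X$ and is $\eps_5^3$-regular. By Lemma~\ref{lem:newton}, $f+c$ has the property. The laws of $f+c$ and $f$ differ by at most $\delta/100$.
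\end{proof}

\begin{lemma}[Short Components]\label{lem:short}
In a generic game, a short component $\CC$ is a union of $Q_3$ cells.
\end{lemma}
\begin{proof}
Fix $P_0\in P(\CC)$ and a player $i$ who is not exceptional at $P_0$. Her probabilities on $\CC$ form an interval. Unless it is $\{0\}$ or $\{1\}$, we have $|G_i(P_0,p)|\le Q_0\eps_4$ at its points in $(0,1)$, and by continuity at all its points. It therefore avoids $0$ and $1$. Also $|\partial_pG_i(P_0,p)|>\eps_1$ on it, so its length is at most $Q_1\eps_4$. It remains to split $\CC$ by the supports of the at most $3K_2$ exceptional players, and by their probabilities to within $\eps_3/(2n)$.
\end{proof}

\section{Regular Equilibria from Long Components}\label{sec:long}

\subsection{Profiles with Separated Views}

We need one more property of generic games, proved in Appendix~\ref{app:flat}.

\begin{lemma}[Few Flat Values]\label{lem:flat}
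Let $f$ be generic, and put $\eps=\sqrt{\eps_6}$. Let $\phi=\phi_i(x)$ satisfy $|\ip{f_i}{\phi}|\le\eps$. Call $p\in(0,1)$ \emph{flat} if some PBD $\psi$ of degree at most $n-2$ satisfies $\|\ell_p\psi-\phi\|\le\eps$ and $|\ip{f_i}{\Delta\psi}|\le\eps$. Every set of flat values that are pairwise at least $\eps_5^2$ apart has fewer than $4(n+K_5)$ elements.
\end{lemma}

\begin{lemma}[Separated Views]\label{lem:views}
Suppose a generic game has a long component. Then it has $\gamma$-equilibria $x^a$, for $1\le a\le1/\eps_3$, with sets $S^a$ of at most $K_2$ mixers, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\|\phi_i(x^a)-\phi_i(x^b)\|\ge\eps_7$ whenever $b\ne a$ and $i\notin S^a$;
\item every $i\in S^a$ has $x^a_i\in[\eps_6,1-\eps_6]$, and at most one has $|d_i(x^a)|<\eps_6$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the long component $\CC$, take a maximal family of profiles in which each player's views are pairwise at least $\eps_7$ apart. If it has at least $1/\eps_3$ members, take $S^a=\emptyset$. Otherwise there are at most $n/\eps_3$ pairs $(j,\phi)$ such that every $x\in\CC$ satisfies $\|\phi_j(x)-\phi\|<\eps_7$ for one of them.

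Since $P(\CC)$ is connected, $\CC$ contains $\eps_4/(2\eps_5)$ profiles with aggregates pairwise at least $\eps_5$ apart. At least $\eps_5^{-1/2}$ of them share a pair $(j,\phi)$. Call these $x^a$, and put $p_a=x^a_j$. As $\|P(x^a)-\ell_{p_a}\phi\|\le\eps_7$, the numbers $p_a$ are pairwise more than $\eps_5^2$ apart. Discard the at most two that lie within $\eps_5^2$ of $0$ or $1$. Put
\[
 S^a=\{i:|x^a_i-p_a|\le\eps_6\}.
\]
These players have $x_i^a\in[\eps_6,1-\eps_6]$, and $|S^a|\le K_2$ by Lemma~\ref{lem:jacobian}(i).

Suppose $\|\phi_i(x^a)-\phi_i(x^b)\|<\eps_7$ with $b\ne a$. Then $P(x^a)-P(x^b)$ is within $O(\eps_7)$ of both $(x^a_i-x^b_i)\Delta\phi_i(x^a)$ and $(p_a-p_b)\Delta\phi_j(x^a)$. Divide by $\Delta$ and normalize the total masses. This gives $\|\phi_i(x^a)-\phi_j(x^a)\|\le Q_5\eps_7$. Comparing means gives $|x^a_i-p_a|\le Q_5\eps_7$, so $i\in S^a$. This proves (i).

For (ii), fix $i\ne j$ and consider the indices $a$ with $i\in S^a$ and $|d_i(x^a)|<\eps_6$. Let $\psi_a$ be the count distribution at $x^a$ of the players other than $i$ and $j$. Then $\phi_i(x^a)=\ell_{p_a}\psi_a$ is within $O(\eps_6)$ of $\phi_j(x^a)$, and hence of $\phi$. By \eqref{eq:chain}, $d_i(x^a)$ is within $Q_0\eps_6$ of $-\ip{f_i}{\Delta\psi_a}$. So all these $p_a$ are flat with respect to any one of these views of player $i$. By Lemma~\ref{lem:flat}, there are at most $Q_0$ such indices. Discard them for every $i\ne j$. More than $1/\eps_3$ indices remain.
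\end{proof}

\subsection{The Projection Lemma}

The next lemma does not refer to equilibria. It says that a random modification, chosen to preserve the gains at one of many views, cannot avoid the set in which it starts. Below, $\one\in\R^n$ is the all-ones vector.

\begin{lemma}[Projection Lemma]\label{lem:projection}
Let $A\subseteq\Omega$ be a Borel set of measure $\alpha\ge\eps_3^{1/10}$. Let $I$ be a set of at most $7K_2$ players, let $o\in[-2\eps_9,2\eps_9]^I$, and let $N\ge\eps_3^{-1/2}$. Suppose that PBDs $\phi_i^a(f)$ of degree less than $n$, for $i\in I$ and $a\in[N]$, depend measurably on $f\in A$ and satisfy
\[
 \|\phi_i^a(f)-\phi_i^b(f)\|\ge\eps_7/2\qquad(a\ne b).
\]
Choose $f\in A$ and $a\in[N]$ uniformly, and take independent standard Gaussians $g_i\in\one^\perp$ and $Z_i\in\R$. Put $f'_i=f_i$ for $i\notin I$, and
\begin{equation}\label{eq:modify}
 f'_i=f_i+tg_i+\bigl(o_i+\gamma Z_i-t\ip{g_i}{\phi_i^a(f)}\bigr)\one\qquad(i\in I).
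\end{equation}
Then $\Pr[f'\in A]\ge\alpha/20$ for some $t\in[\eps_8,\eps_7]$.
\end{lemma}
\begin{proof}
Put $\beta=t\eps_7^2$, so that $|o_i|,\gamma\le\beta$. Define $f''$ as in \eqref{eq:modify}, with $\beta Z_i$ in place of $o_i+\gamma Z_i$. We first compare $f'$ with $f''$ for every $t$ in the range, and then choose $t$.

\step{Fine Scales.}
Write a game as $(y,c)$. Here $c\in\R^I$ holds the coefficients of $\one$ in the vectors $f_i$, $i\in I$, and $y$ holds all orthogonal coordinates. Absorb the normalization of the measure into $dy$. Let $k$ be the density of $o+\gamma Z$ minus the density of $\beta Z$, and put
\[
 \xi^a=\bigl(\ip{g_i}{\phi^a_i(y,c)}\bigr)_{i\in I},\qquad
 H_{y,g}(c')=\frac1N\sum_a\int 1_A(y,c)\,k(c'-c+t\xi^a)\,dc .
\]
By Cauchy--Schwarz,
\begin{align}
 \alpha\,\bigl|\Pr[f'\in A]-\Pr[f''\in A]\bigr|
 &=\Bigl|\E_g\iint H_{y,g}(c')\,1_A(y+tg,c')\,dc'\,dy\Bigr|\notag\\
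 &\le\Bigl(\alpha\int\E_g\|H_{y,g}\|_{L^2}^2\,dy\Bigr)^{1/2}.\label{eq:CS}
\end{align}
Expand the square, with variables $(c,a)$ and $(\tilde c,\tilde a)$, and put $r_i=\|\phi_i^a(y,c)-\phi_i^{\tilde a}(y,\tilde c)\|$. A difference of two distributions lies in $\one^\perp$. So the two vectors $\xi$ differ by independent Gaussians of standard deviations $r_i$. This gives
\[
 \E_g\|H_{y,g}\|_{L^2}^2=\frac1{N^2}\sum_{a,\tilde a}\iint1_A(y,c)1_A(y,\tilde c)\,\Psi_r(c-\tilde c)\,dc\,d\tilde c .
\]
Here $\Psi_r$ is a combination of four Gaussian product densities, with coefficients $1,-1,-1,1$ and means $0,o,-o,0$. Their $i$th variances lie between $t^2r_i^2+2\gamma^2$ and $t^2r_i^2+2\beta^2$.

Let $\nu_s$ be the centered Gaussian density on $\R$ with standard deviation $s$. Put $M(u)=\prod_{i\in I}\sup_{\gamma\le s\le1}\nu_s(u_i)$. Each factor has integral $O(\log(1/\gamma))\le Q_0$, so $\int M\le Q_2$.

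Suppose all $r_i\ge\eps_7/4$. Then $\beta\le4\eps_7tr_i$, so the $i$th factor of each of the four densities is within $O(\eps_7)\nu_{2tr_i}$ of $\nu_{tr_i}$ at every point. The coefficients sum to zero, and hence $|\Psi_r|\le Q_2\eps_7M$.

For the other pairs, we bound $|\Psi_r|$ by a sum of four fixed translates of $M$. Given $c,\tilde c,a$, and $i$, at most one index $\tilde a$ has $r_i<\eps_7/4$. So these pairs form a fraction at most $|I|/N$ of all $(a,\tilde a)$.

The integral in \eqref{eq:CS} is therefore at most $\alpha Q_2(\eps_7+1/N)$, and
\begin{equation}\label{eq:fine}
 \bigl|\Pr[f'\in A]-\Pr[f''\in A]\bigr|\le Q_2\eps_3^{1/4}\le\alpha/100 .
\end{equation}

\step{Choosing the Scale.}
Round the tuple $(\phi_i^a(f))_{i\in I}$ to an $\eps_7^3$-net of PBDs, and call the result the \emph{type} $\tau$. There are at most $Q_7$ types. Let $u_\tau\le1/(\alpha\Pr[\tau])$ be the conditional density of $f$ given $\tau$. Let $\Gamma_s$ denote convolution with independent Gaussian noise of standard deviation $s$ on the entries of the players in $I$. Define
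\[
 \mathcal E(s)=\E_\tau\int\Gamma_su_\tau\,\ln\Gamma_su_\tau .
\]
By convexity, $\mathcal E$ is nonincreasing and at most $\ln(Q_7/\alpha)$. For $s\le\eps_1$ we also have $\mathcal E(s)\ge-2$. To see this, apply Gibbs' inequality with the density proportional to $\exp(-n^2\operatorname{dist}_1(\cdot,\Omega)/\sigma)$. Its normalizing constant is $(1+n^{-2})^{n^2}\le e$, and the expected $\ell_1$ distance to $\Omega$ is at most $Q_0s$.

Put $t_l=\eps_7^{1+4l}$ and $s_l=\eps_1\eps_7^2t_l$. For some $1\le l\le K_7^{O(1)}$ we have $\mathcal E(s_l)-\mathcal E(s_{l-1})\le10^{-4}$. Take $t=t_l\in[\eps_8,\eps_7]$, $s=s_l$, and $s'=(s_{l-1}^2-s_l^2)^{1/2}$. Note that $s'\ge t/\eps_7$.

Put $v_\tau=\Gamma_su_\tau$, and let $Y$ be the Gaussian vector defining $\Gamma_{s'}$. The difference $\mathcal E(s_l)-\mathcal E(s_{l-1})$ equals the expected relative entropy of $v_\tau(\cdot-Y)$ with respect to $\Gamma_{s'}v_\tau$. Apply Pinsker's inequality, translate back by $Y$, and average over $Y$. This gives
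\[
 \E_\tau\|v_\tau-\Gamma_{s'}\Gamma_{s'}v_\tau\|_{L^1}\le0.015 .
\]
A translation by $w$ changes $\Gamma_{s'}\Gamma_{s'}v_\tau$ by at most $\|w\|/s'$ in $L^1$. Now let $Y_1$ be the Gaussian vector defining $\Gamma_s$. Let $W_\tau$ be any vector that is independent of $(f,Y_1)$ given $\tau$ and has expected norm at most $Q_0t$. We conclude that
\begin{equation}\label{eq:invariance}
 \text{the laws of }f+Y_1\text{ and }f+Y_1+W_\tau\text{ differ by at most }0.04\text{ in }L^1.
\end{equation}

\step{Coarse Scales.}
In the definition of $f''$, replace the views by their type. Given $g$, this moves the mean of a Gaussian of standard deviation $\beta$ by at most $t\eps_7^3\|g_i\|$. So it changes the law of $f''$ by at most $Q_0\eps_7$.

Given $\tau$, the increment $f''-f$ is now a centered Gaussian independent of $f$. The pair $(g,Z)$ can be recovered from it by a linear map of norm at most $Q_0/\beta$. Since $s=\eps_1\beta$, its covariance is at least $2s^2$ times the identity on the entries of $I$. We may therefore write it as $Y_1+W_\tau+Y_2$, where $W_\tau$ is as above and $Y_2$ is an independent copy of $Y_1$.

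Let $B=\{\Gamma_s1_A\ge\alpha/10\}$. The density of $f+Y_1$ is $\Gamma_s1_A/\alpha$. It gives mass at most $1/10$ to $\Omega\setminus B$, and at most $Q_0s/\alpha$ to the complement of $\Omega$. By \eqref{eq:invariance}, $f+Y_1+W_\tau\in B$ with probability at least $0.8$. From any point of $B$, adding $Y_2$ leads into $A$ with probability at least $\alpha/10$. Thus $\Pr[f''\in A]\ge0.08\alpha-Q_0\eps_7$, and \eqref{eq:fine} completes the proof.
\end{proof}

\subsection{From Separated Views to Regularity}

\begin{lemma}[Long Components]\label{lem:long}
With probability at most $\delta/5$, the game is generic, has a long component, and has no $\gamma$-regular equilibrium.
\end{lemma}
\begin{proof}
Let $A_0$ consist of the generic games in $\Omega$ that have the property in Corollary~\ref{cor:few}, satisfy the conclusion of Lemma~\ref{lem:views}, and have no $\gamma$-regular equilibrium. It suffices to show that $A_0$ has measure at most $\delta/10$. Suppose it does not. All conditions below are semialgebraic, so all choices can be made measurably.

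\step{Preparing One Profile.}
Fix $f\in A_0$ and a profile $x^a$ from Lemma~\ref{lem:views}. By \eqref{eq:ordinary}, at most $3K_2$ mixers are within $\eps_9$ of $\{0,1\}$. So for some $b=\eps_9^l$ with $1\le l\le3K_2+1$, no mixer's distance from $\{0,1\}$ lies in $[\eps_9b,b)$. Round the probabilities at distance below $\eps_9b$. The result $\hat x^a$ is a $Q_0\eps_9b$-equilibrium whose mixers lie in $[b,1-b]$. It has at least $K_4$ mixers, by the definition of $A_0$.

Apply Lemma~\ref{lem:repair} to $\hat x^a$ and $S^a$. Let $I$ consist of the resulting mixers and all pure players with $|F_i(\hat x^a)|\le\eps_1$. By (G1), $|I|\le7K_2$, and $I$ is disjoint from $S^a$. Put $o_i=0$ for the mixers in $I$, and $o_i=2b(2\hat x_i^a-1)$ for its pure players.

\step{Applying the Projection Lemma.}
The label $(I,o)$ takes at most $Q_2$ values. Hence there are one label and a set $A\subseteq A_0$ of measure $\alpha\ge\delta/Q_2\ge\eps_3^{1/10}$ on which at least $\eps_3^{-1/2}$ indices $a$ carry this label. The views $\phi_i(\hat x^a)$ of each $i\in I$ are pairwise at least $\eps_7/2$ apart. Lemma~\ref{lem:projection} gives $t$ with $\Pr[f'\in A]\ge\alpha/20$.

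We finish by showing that, for every $f$ and $a$, the game $f'$ has a $\gamma$-regular equilibrium except with probability $Q_0\eps_7$. This is a contradiction, since $Q_0\eps_7<\alpha/20$.

\step{The Modified Game Is Regular.}
Let $J_g$ be the Jacobian of $f'$ at $\hat x^a$. Constants do not affect Jacobians. So Lemma~\ref{lem:repair} gives $g^*$, with blocks in $\one^\perp$ of norm at most $1/t$, such that $\smin(J_{g^*})\ge1/Q_6$.

The determinant of $J_g$ is affine in each block $g_i$. If $L$ is affine, then $L(g_i)$ is a Gaussian whose absolute mean or standard deviation is at least $t|L(g_i^*)|/2$. Thus $|L(g_i)|\ge t^2|L(g_i^*)|$ except with probability $O(t)$. Replacing the blocks one at a time gives $|\det J_g|\ge t^{2|I|}|\det J_{g^*}|$ except with probability $Q_0t$. Except with probability $\eps_7$, all $\|g_i\|$ and $|Z_i|$ are at most $Q_0$.

The matrix $J_gJ_{g^*}^{-1}$ differs from the identity in at most $|I|$ rows. So all but at most $2|I|$ of its singular values equal one, and all are at most $Q_6$. The determinant bound now gives $\smin(J_g)\ge1/Q_8$.

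By \eqref{eq:modify}, the gain of $i\in I$ at $\hat x^a$ changes by exactly $o_i+\gamma Z_i$. In $f'$, the profile $\hat x^a$ therefore has margin $b$ and is a $Q_0\eps_9b$-equilibrium. Lemma~\ref{lem:newton}, with $\rho=1/Q_8$, gives a $(b/2)$-regular equilibrium, and $b/2\ge\gamma$.
\end{proof}

\section{Finding a Regular Equilibrium}\label{sec:algorithm}

Matching the aggregate of a regular equilibrium gives an approximate equilibrium, but possibly a degenerate one. We therefore also match a small matrix that controls the conditioning.

\begin{lemma}[Dynamic Programming]\label{lem:algorithm}
Put $\rho=\eps_{12}$ and $\eta=\eps_{13}$. In time $Q_{13}$ one can compute a list of rational profiles with the following property. If $f$ is generic and has a $\rho$-regular equilibrium, then the list contains a $\rho^2$-regular $\eta^{1/3}$-equilibrium.
\end{lemma}
\begin{proof}
Let $x^*$ be the regular equilibrium. We read payoffs to $K_{14}$ bits, and the truncation error is absorbed below.

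\step{Compressing the Jacobian.}
By Lemma~\ref{lem:rank}, the matrix with columns $\Delta\phi_j(x^*)$, over all mixers $j$, is within $\eta$ of a matrix of rank $m=O(K_{13}^3)$. Choose $m$ columns of the latter that span the largest volume. By Cramer's rule, they generate all its columns with coefficients in $[-1,1]$. Let $B$ consist of the corresponding original columns $B_1,\ldots,B_m$. Then every mixer has a vector $w_j\in[-1,1]^m$ with $\|\Delta\phi_j-Bw_j\|\le Q_0\eta$.

Put $a_i=(G_i(B_r,x^*_i))_{r\le m}$, and let $A$ and $W$ have rows $a_i$ and $w_i$. By \eqref{eq:chain}, $J(x^*)$ is within $Q_0\eta$ of $\diag(d)+AW^\T$. Let $S$ be the set of mixers with $|d_i|\le\eps_1$, so that $|S|\le K_2$. Consider the matrices
\begin{equation}\label{eq:schur}
 \diag(d)+AW^\T,\qquad
 \begin{pmatrix}\diag(d)&A\\-W^\T&\mathrm{Id}\end{pmatrix},\qquad
 \begin{pmatrix}\diag(d_S)&A_S\\-W_S^\T&\mathrm{Id}+\Sigma\end{pmatrix},
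\end{equation}
where $\Sigma$ is the sum of $w_ia_i^\T/d_i$ over the mixers outside $S$. The outer matrices are Schur complements of the middle one. Whenever $|d_i|\ge\eps_1/2$ outside $S$, the eliminated blocks have inverses of norm at most $Q_1$. The three values of $\min\{1,\smin\}$ then agree within a factor $Q_1$.

\step{The Search.}
We enumerate $m$, the aggregate $P(x^*)$, and the matrix $B$, using a $Q_0\eta$-net of PBDs. Call the guesses $\tilde P$ and $\tilde B$. We also enumerate $S$ and the pairs $(x_i^*,w_i)$ for $i\in S$, on a grid of mesh $\eta$. There are $Q_{13}$ guesses.

An \emph{option} for player $i$ is a pure strategy $e$ with $(2e-1)G_i(\tilde P,e)\ge\rho/2$, or a grid point $(p,w)\in[\rho/2,1-\rho/2]\times[-1,1]^m$ with
\[
 |G_i(\tilde P,p)|\le\sqrt\eta,\qquad \|\Delta D_p\tilde P-\tilde Bw\|\le\sqrt\eta .
\]
A player in $S$ must use her guessed pair. Outside $S$, a mixed option must also satisfy $|\partial_pG_i(\tilde P,p)|\ge\eps_1/2$. For a mixed option, we compute $d_i$ and $a_i$ from $\tilde P$, $\tilde B$, and $p$.

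The \emph{state} of a choice of options for the first $i$ players consists of $\prod_{j\le i}\ell_{x_j}$ and the partial sum of $\Sigma$. We process the players in order. At each step we extend all stored choices by all options, and keep a maximal subfamily whose states are pairwise at least $\eta$ apart in $\ell_1$. By Theorem~\ref{thm:cover}, at most $Q_{13}(Q_1/\eta)^{m^2}\le Q_{13}$ choices are kept. The same recursion, with all grid probabilities allowed, constructs the nets used above. We list the final profiles for all guesses.

\step{Correctness.}
For the correct guess, rounding $x^*$ and the vectors $w_i$ gives valid options. Extending two states by the same option does not increase their distance. So some listed profile $x$ has a final state within $n\eta$ of the state of this rounding.

In particular, $\|P(x)-\tilde P\|\le Q_0\eta$. By the conditions on options, $x$ is a $Q_0\sqrt\eta$-equilibrium with margin $\rho/3$. Moreover, $J(x)$ is within $Q_0\sqrt\eta$ of the first matrix in \eqref{eq:schur} formed from its options. The third matrix for $x$ is within $Q_1\eta$ of the third matrix for $x^*$. Passing through \eqref{eq:schur} twice gives $\smin(J(x))\ge\rho/Q_1\ge\rho^2$.
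\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $c$ have independent centered Gaussian entries of standard deviation $\gamma^3$. The laws of $f$ and $f+c$ differ by at most $\delta/100$, so we argue about $f+c$. Except with probability $\delta/50$, the game $f$ is generic and $\|c\|_\infty\le Q_0\gamma^3$.

Suppose $f$ has a long component. Outside the event of Lemma~\ref{lem:long}, it has a $\gamma$-regular equilibrium. By Lemma~\ref{lem:newton}, $f+c$ then has a $(\gamma/4)$-regular equilibrium.

Otherwise the component given by Lemma~\ref{lem:essential} is short, and it contains an equilibrium of $f+c$. Apply Lemmas~\ref{lem:short} and~\ref{lem:sard} with $s=\gamma^3$ and $\rho=\eps_{11}$. This equilibrium is $\eps_{11}^3$-regular except with probability $Q_{10}\eps_{11}\le\delta/100$. The failure probabilities sum to less than $\delta/2$.
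\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:regular}]
We have $K_{14}=\log^{O(1)}(n/\sigma\delta)$. For uniform noise, Theorem~\ref{thm:core} therefore gives Theorem~\ref{thm:regular}.

The algorithm computes the list of Lemma~\ref{lem:algorithm}. Using the truncated payoffs, it tests whether each profile is a $(\rho^2/2)$-regular $2\eta^{1/3}$-equilibrium. A profile that passes satisfies the hypotheses of Lemma~\ref{lem:newton} in the true game, so every output is correct. By Lemma~\ref{lem:generic} and Theorem~\ref{thm:core}, some profile passes with probability at least $1-\delta$. Newton's method, with $b+K_{14}$ bits of working precision, then yields $b$ bits of the equilibrium in polynomial time.

For Gaussian noise, all noise entries are at most $\sigma R$ in absolute value except with probability $\delta/4$, where $R=O(\sqrt{\log(n/\delta)})$. Partition this range into cubes of side about $\sigma\delta/(100n^2R)$. On each cube the density varies by a factor of at most $1+\delta/10$. So the noise is within $\delta/2$ in total variation of a mixture of uniform distributions on cubes. Divide the payoffs by $O(R)$ and apply the uniform case to each cube with failure probability $\delta/2$. The algorithm does not need to know the cube.
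\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The first claim is Theorem~\ref{thm:main} with $\delta=1/n$. For the second, perturb a given game and compute an equilibrium of the result to sufficiently many bits. For large $n$, this is a $2^{-n^{c/2}}$-equilibrium of the original game. Computing one is $\PPAD$-hard by~\cite[Theorem~1.1]{Liu26}.
\end{proof}

\section{Open Problems}

We have not proved the result for three or more strategies, where exact computation is $\FIXP$-complete~\cite{Liu26}. The obstacle is the treatment of players whose view does not move. With two strategies their probabilities range over an interval, and Lemma~\ref{lem:flat} prevents them from being degenerate throughout it. With more strategies they can move along a curve of degenerate points in the simplex.

It is also open whether constant noise permits polynomial time. A bound polynomial in both $n$ and $1/\sigma$ would give a randomized FPTAS. By~\cite{Che26}, such a bound cannot hold for every fixed number of strategies unless $\PPAD$ has randomized subexponential algorithms.

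\appendix
\section{Details of the Polynomial Estimates}

Both proofs use the identity $|\ell_p(z)|^2=1-p(1-p)|\Delta|^2$ for $|z|=1$. It shows that a PBD $\psi$ of variance $V$ satisfies
\begin{equation}\label{eq:decay}
 |\psi(z)|\le\exp(-V|\Delta|^2/2)\qquad(|z|=1).
\end{equation}
By Parseval's identity, the norm of a polynomial is at most its maximum modulus on the unit circle.

\subsection{Gains Do Not Vanish under All Shifts}\label{app:G3}

\begin{proof}[Proof of (G3) in Lemma~\ref{lem:generic}]
Put $K=K_3$. For a pair $(x,u)$ as in (G3), define
\[
 g(h)=\sum_iu_i\ip{f_i}{z^h\phi_i(x)},\quad
 \mu=\sum_jx_j,\quad V=\sum_jx_j(1-x_j),\quad H=\frac{\sqrt{K(V+1)}}{16}.
\]

\step{Extrapolation.}
Suppose $|g(h)|\le\eps_4$ for $0\le h\le K$. We claim that $|g(h)|\le\eps_1$ for $0\le h\le2H$. This is immediate if $V\le K$, so assume $V>K$. Each view has variance at least $V-1/4$. By \eqref{eq:decay}, $\|\Delta^K\phi_i\|\le(K/V)^{K/2}$. So all $K$th forward differences of $g$ are at most $Q_0(K/V)^{K/2}$ in absolute value. The lower differences at zero are at most $2^K\eps_4$. Newton's interpolation formula with remainder gives
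\[
 |g(h)|\le K(2n)^K\eps_4+\binom hKQ_0(K/V)^{K/2}
 \le Q_3\eps_4+Q_0\Bigl(\frac{eh}{\sqrt{KV}}\Bigr)^K .
\]
For $h\le2H$, the last term is at most $Q_02^{-K}$. This proves the claim.

\step{The Union Bound.}
For each possible support of $u$, choose an $\eps_1$-net of the admissible pairs $(x,u)$. Distance is measured by $u$, $P(x)$, and the views of the players in the support. By Theorem~\ref{thm:cover}, the nets have at most $Q_1^{K_2}\le2^{K_2^2}$ points in total. If (G3) fails, the claim gives a net point with $|g(h)|\le Q_0\eps_1$ for all $0\le h\le H$.

Fix a net point and put $w=\lceil3K_1\sqrt{V+1}\rceil$. By Bernstein's inequality, each $z^h\phi_i$ has mass at most $\eps_1$ outside the window $[\mu+h-w,\mu+h+w]$. Let $h$ range over the positive multiples of $3w$ up to $H$. There are at least $K_2^3$ such windows, and they are disjoint. They lie in $[0,n-1]$, because $n-\mu\ge\max\{K,V\}\ge10H$.

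Restrict each linear form $g(h)$ to the entries of $f$ in its window. This changes it by at most $Q_0\eps_1$. The restricted forms are independent, and each has a coefficient of absolute value at least $1/Q_0$. So each is at most $Q_0\eps_1$ in absolute value with probability at most $1/2$. The failure probability is thus at most $2^{K_2^2-K_2^3}$. The game with exchanged strategies is also uniform in a cube, so the same bound applies to it.
\end{proof}

\subsection{Few Flat Values}\label{app:flat}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Put $r=\eps_5^2$ and $m=K_5$, and suppose there are $4(n+m)$ flat values that are pairwise at least $r$ apart. Exchanging the strategies replaces $p$ by $1-p$. So we may assume that $n+m$ of them lie in $(0,1/6]$, or that $n+m$ of them lie in $[1/6,1/2]$. Call these the first and second cases, and let $\bar p$ be the right endpoint of the interval. Let $\mu$ and $V$ be the mean and variance of $\phi$, and put $R=\sum_{j\ne i}(1-x_j)$.

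\step{An Approximate Root.}
One of these flat values $p$ is at distance at least $r/2$ from every $x_j$, $j\ne i$. The corresponding polynomial $\ell_p\psi$ vanishes at $\zeta=1-1/p\le-1$. Hence
\[
 \prod_{j\ne i}\frac{|p-x_j|}{1-p}=|\zeta|^{1-n}|\phi(\zeta)|\le Q_0\eps .
\]
A factor with $x_j\ge3/4$ is at least $e^{-4(1-x_j)}$. There are at most $4R$ other factors, and each is at least $r/2$. So $r^{O(R)}\le Q_0\eps$, which forces $R\ge K_3$.

In the second case we also need $V\ge K_5^3$. Here $1\le|\zeta|\le5$, and
\[
 |\zeta|^{-\mu}|\phi(\zeta)|=\prod_{j\ne i}|1-x_j/p|\,|\zeta|^{-x_j}\ge r^{O(V)} .
\]
Indeed, a factor with $x_j\le1/12$ or $x_j\ge3/4$ is at least $e^{-O(x_j(1-x_j))}$. There are $O(V)$ other factors, and each is at least $r/5$.

On the other hand, the mean and variance of $\ell_p\psi$ are within one of $\mu$ and $V$. So a count $X$ drawn from either $\phi$ or $\ell_p\psi$ satisfies $\E\,25^{|X-\mu|}\le e^{O(V+1)}$. Applying Cauchy--Schwarz to the coefficients of $\phi-\ell_p\psi$ gives $|\zeta|^{-\mu}|\phi(\zeta)|\le(Q_0\eps)^{1/2}e^{O(V+1)}$. The two bounds imply $V\ge K_5^3$.

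\step{Divided Differences.}
Take $m$ of the flat values, $p_1,\ldots,p_m$, with their PBDs $\psi_1,\ldots,\psi_m$. Let $\psi[p_1,\ldots,p_h]$ be the divided differences of the map $p_a\mapsto\psi_a$. Put
\[
 \chi_0=\phi,\qquad \chi_h=(-1)^{h-1}\Delta\,\psi[p_1,\ldots,p_h]\quad(1\le h\le m).
\]
Divided differences magnify errors by at most $(2/r)^m\le Q_5$. The products $\ell_{p_a}\psi_a$ are constant up to $\eps$. The Leibniz rule for divided differences therefore gives
\begin{equation}\label{eq:recurrence}
 \|\ell_{p_{h+1}}\chi_{h+1}-\Delta\chi_h\|\le Q_5\eps\quad(0\le h<m),\qquad
 |\ip{f_i}{\chi_h}|\le Q_5\eps\quad(0\le h\le m).
\end{equation}

We claim that $\bar p^{\,m}\|\chi_m\|\le2^{1-m}$. In the first case, $\|\ell_p\chi\|_1\ge\frac23\|\chi\|_1$, so \eqref{eq:recurrence} gives $\|\chi_m\|_1\le2\cdot3^m$. In the second case we show that $|\chi_m|\le2$ on the unit circle. Where $|\Delta|\le1/2$, this follows from \eqref{eq:recurrence} and $|\ell_p|\ge3/4$. Elsewhere \eqref{eq:decay} gives $|\chi_m|\le2(2/r)^me^{-(V-2)/8}\le1$, because $V\ge K_5^3$.

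\step{Returning to Shifts.}
Put $a(k,h)=|\ip{f_i}{\Delta^k\chi_h}|$. For $1\le k\le K_3$ and $h<m$, multiplying the first relation in \eqref{eq:recurrence} by $\Delta^{k-1}$ gives
\[
 a(k,h)\le a(k-1,h+1)+\bar p\,a(k,h+1)+Q_5\eps .
\]
Unroll this inequality from $h=0$. The error terms and the branches that reach $k=0$ contribute at most $Q_5\eps$. At most $(m+1)^{K_3}\le Q_3$ other branches reach $h=m$, and each has weight at most $\bar p^{\,m-K_3}$. Therefore
\[
 |\ip{f_i}{\Delta^k\phi}|\le Q_5\eps+Q_3\,\bar p^{\,m}\|\chi_m\|\le Q_3\eps_5\qquad(0\le k\le K_3).
\]
Expanding $z^h=(1+\Delta)^h$ gives $|\ip{f_i}{z^h\phi}|\le Q_3\eps_5<\eps_4$ for all $0\le h\le K_3$. Since $R\ge K_3$, this contradicts (G3) for the unit vector supported on $i$.
\end{proof}

\begin{thebibliography}{ADDYZ25}
\small
\bibitem[ADDYZ25]{ADDYZ25} I.~Attias, Y.~Dagan, C.~Daskalakis, R.~Yao, and M.~Zampetakis. Smoothed analysis of Nash equilibrium and fixed point computation, and efficiency of the homotopy method. arXiv:2501.10884.
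\bibitem[BBHR20]{BBHR20} S.~Boodaghians, J.~Brakensiek, S.~B.~Hopkins, and A.~Rubinstein. Smoothed complexity of 2-player Nash equilibria. \emph{FOCS}, 2020.
\bibitem[BKM20]{BKM20} S.~Boodaghians, R.~Kulkarni, and R.~Mehta. Smoothed efficient algorithms and reductions for network coordination games. \emph{ITCS}, 2020.
\bibitem[Bou86]{Bou86} J.~Bourgain. A Szemer\'edi type theorem for sets of positive density in $\R^k$. \emph{Israel J. Math.} 54, 1986.
\bibitem[BVV07]{BVV07} I.~B\'ar\'any, S.~Vempala, and A.~Vetta. Nash equilibria in random games. \emph{Random Structures Algorithms} 31, 2007.
\bibitem[CDO15]{CDO15} X.~Chen, D.~Durfee, and A.~Orfanou. On the complexity of Nash equilibria in anonymous games. \emph{STOC}, 2015.
\bibitem[CDS17]{CDS17} Y.~Cheng, I.~Diakonikolas, and A.~Stewart. Playing anonymous games using simple strategies. \emph{SODA}, 2017.
\bibitem[CDT09]{CDT09} X.~Chen, X.~Deng, and S.-H.~Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM} 56, 2009.
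\bibitem[Che26]{Che26} Y.~Cheng. Settling the complexity of computing approximate Nash equilibria in anonymous games. arXiv:2612.41106.
\bibitem[DKS16]{DKS16} I.~Diakonikolas, D.~M.~Kane, and A.~Stewart. Optimal learning via the Fourier transform for sums of independent integer random variables. \emph{COLT}, 2016.
\bibitem[DP15a]{DP15a} C.~Daskalakis and C.~H.~Papadimitriou. Approximate Nash equilibria in anonymous games. \emph{J. Econom. Theory} 156, 2015.
\bibitem[DP15b]{DP15b} C.~Daskalakis and C.~H.~Papadimitriou. Sparse covers for sums of indicators. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem[GT17]{GT17} P.~W.~Goldberg and S.~Turchetta. Query complexity of approximate equilibria in anonymous games. \emph{J. Comput. System Sci.} 90, 2017.
\bibitem[Har73]{Har73} J.~C.~Harsanyi. Oddness of the number of equilibrium points: a new proof. \emph{Internat. J. Game Theory} 2, 1973.
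\bibitem[HS12]{HS12} M.~Hochman and P.~Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math.} 175, 2012.
\bibitem[Kau68]{Kau68} R.~Kaufman. On Hausdorff dimension of projections. \emph{Mathematika} 15, 1968.
\bibitem[Kin52]{Kin52} S.~Kinoshita. On essential components of the set of fixed points. \emph{Osaka Math. J.} 4, 1952.
\bibitem[Liu26]{Liu26} Z.~Liu. The complexity of exact and approximate Nash equilibria in anonymous games. arXiv:2610.16848. Also listed as \emph{On the limits of anonymity in equilibrium computation}.
\bibitem[Mar54]{Mar54} J.~M.~Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions. \emph{Proc. London Math. Soc.} (3) 4, 1954.
\bibitem[Ort68]{Ort68} J.~M.~Ortega. The Newton--Kantorovich theorem. \emph{Amer. Math. Monthly} 75, 1968.
\bibitem[ST04]{ST04} D.~A.~Spielman and S.-H.~Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51, 2004.
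\bibitem[Yom83]{Yom83} Y.~Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264, 1983.
\end{thebibliography}
\end{document}
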